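\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\xR}{\mathbb{R}}
\newcommand{\xN}{\mathbb{N}}
\newcommand{\xZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Necessary and sufficient conditions for robust stability of time-varying networks of telegrapher's equations or difference-delay equations}
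\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baratchart, Fueyo, Lebeau and Pomet proved that a network of lossless telegrapher's equations is exponentially stable when its time-varying couplings are uniformly dissipative. We obtain their conclusion from a weaker hypothesis, dissipativity with respect to time-dependent weights on the lines. We then show that this hypothesis is necessary and sufficient for $L^p$ exponential stability to survive small variations of the propagation speeds (and, for irregular couplings, small timing errors). This holds for every $p\in[1,\infty]$, whether the variations are small in $L^\infty$ or in $C^\infty$, and the weights give the exact worst-case rate. For difference-delay equations and $p=2$, the criterion is a linear matrix inequality, with no structural assumption on the coefficients. Finally, no effective criterion exists if the speeds are frozen: stability under switching among finitely many passive couplings is then undecidable.
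\end{abstract}

\section{Introduction}
In a microwave circuit, wires behave as transmission lines. When such a circuit is linearized along a periodic regime, its high frequency behavior is described by telegrapher's equations whose boundary values are tied by linear time-varying relations. Integration along characteristics turns this network into a system of difference-delay equations. Baratchart, Fueyo, Lebeau and Pomet \cite{BFLP} showed that it is exponentially stable in all $L^p$ norms if the couplings dissipate energy at every node and at every instant, uniformly. Since circuits contain active devices, one would like to know how much of this hypothesis is really needed.

For exactly known, constant delays, two characterizations of stability are available. The one of Chitour, Mazanti and Sigalotti \cite{CMS} involves sums of arbitrarily long matrix products. The one of Baratchart, Fueyo and Pomet \cite{BFP}, for periodic $C^{1,\alpha}$ coefficients, requires inverting infinite matrices over a half-plane. Delays are never known exactly, however, and difference equations are notoriously sensitive to them. Robustness to \emph{constant} errors in the delays is settled, for constant coefficients, by the Hale--Silkowski criterion \cite[ch.~9]{HVL}; see \cite{CMS,CGM} for extensions. For \emph{time-dependent} errors, sufficient conditions are known: the scaled norm conditions of Coron, Bastin and d'Andr\'ea-Novel \cite{CBN} and of Coron and Nguyen \cite{CN}, and the matrix inequalities of \cite{Carvalho,DDLA}. An example in \cite{CN} shows that such errors can destroy stability in the sup norm, and equations with a single time-dependent delay are studied in \cite{MM}. With several delays we know of no general converse to these sufficient conditions, even for constant coefficients and $p=2$.

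Our main result is such a converse, for arbitrary time-varying couplings. We allow the energy of each line to be measured with its own time-dependent weight, and we call the network $p$-dissipative if the couplings strictly decrease some weighted $p$-energy. This is implied by the hypothesis of \cite{BFLP}, and it allows nodes that are active part of the time. It still yields the conclusion of \cite{BFLP}, together with $L^p$ stability under all small measurable variations of the speeds. Conversely, a network which is not $p$-dissipative loses $L^p$ exponential stability under variations that are arbitrarily small in $C^\infty$. In particular, the scaled norm conditions and the matrix inequalities just mentioned are necessary for robust stability. One might hope for an equally explicit criterion for frozen speeds. We prove that there is none, in the sense that this problem is undecidable.

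The converse is proved in two steps. If no weights exist, linear programming duality produces a finite diagram, made of copies of the couplings, which amplifies some signal as much as we wish. This step is a relative of the converse small gain theorems of robust control \cite{KP,MT,Shamma,PT}. In those theorems the perturbations are general causal operators, whereas here we may only make a slight change of time on each line. The second step shows that such changes of time can nevertheless reproduce any finite diagram. It rests on a multiscale lemma, suggested by the nesting arguments used for Kakutani equivalence in ergodic theory \cite{ORW,dlR}.

Section~\ref{sec:pb} describes the systems and the notions of stability. The results are stated in Section~\ref{sec:res} and proved in Section~\ref{sec:proofs}.

\section{Problem statement}\label{sec:pb}

\subsection{A network with time-varying couplings and speeds}
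We use the model of \cite{BFLP}, with one addition. Each of the $N$ edges of a finite directed graph is a copy of $[0,1]$, on which a voltage and a current satisfy
\begin{equation}\label{tel}
C_k\,\partial_tv_k=-c_k(t)\,\partial_xi_k,\qquad L_k\,\partial_ti_k=-c_k(t)\,\partial_xv_k,\qquad 1\le k\le N .
\end{equation}
Here $L_k,C_k>0$, and we put $\tau_k=\sqrt{L_kC_k}$ and $K_k=\sqrt{C_k/L_k}$. The addition is the relative speed $c_k:\xR\to[\frac12,2]$, a measurable function. We say that the lines are \emph{rigid} if $c_k\equiv1$ for all $k$, which is the case treated in \cite{BFLP}. With $v=(v_k)_k$ and $i=(i_k)_k$, the boundary conditions are
\begin{equation}\label{bc}
\mathbf V(t)=\bA(t)\,\mathbf I(t),\qquad
\mathbf V(t)=\begin{pmatrix}v(t,0)\\ v(t,1)\end{pmatrix},\quad
\mathbf I(t)=\begin{pmatrix}-i(t,0)\\ i(t,1)\end{pmatrix}.
\end{equation}

For each $t\ge0$ we are given a nonempty set $\cA(t)\subset\xR^{2N\times2N}$ of admissible values of $\bA(t)$. A prescribed coupling corresponds to singletons, and arbitrary switching to a set which does not depend on $t$. The network is \emph{loop-free} if each edge has two distinct endpoints and the admissible matrices only relate line ends attached to the same node. Let $\bK=\diag(K_1,\dots,K_N,K_1,\dots,K_N)$. Our only standing hypothesis is one of well-posedness.

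\begin{assumption}\label{ass}
The matrices $Id+\bA\bK$, for $\bA\in\cA(t)$ and $t\ge0$, have uniformly bounded inverses.
\end{assumption}

\subsection{Difference-delay equations and their link with networks}\label{sec:wave}
Let $E=E_1\times\dots\times E_N$ be a product of finite-dimensional Euclidean spaces. We write $|\cdot|$ for Euclidean norms and $\|\cdot\|_p$ for the $\ell^p$ norm of a finite family of numbers. All systems in this paper have the form
\begin{equation}\label{wave}
z_k(\alpha_k(t))=\bigl(R(t)z(t)\bigr)_k,\qquad 1\le k\le N,\quad t\ge s .
\end{equation}
Here $s\ge0$, $z(t)\in E$, and $R$ is a bounded measurable matrix function. Each $\alpha_k:\xR\to\xR$ is increasing and bi-Lipschitz, and $\alpha_k(t)-t$ lies between two positive constants. One should think of $\alpha_k(t)$ as the arrival time of the signal that enters line $k$ at time $t$. By the method of steps, arbitrary data $z_k\in L^p(s,\alpha_k(s))$ determine a unique solution, said to be \emph{issued from $s$}. Its size at time $t$ is
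\[
\|z\|_{p,t}=\Bigl\|\bigl(\|z_k\|_{L^p(t,\alpha_k(t))}\bigr)_k\Bigr\|_p .
\]

\emph{Networks.} Define
\begin{equation}\label{clock}
\Phi_k(t)=\int_0^tc_k,\qquad \alpha_k(t)=\Phi_k^{-1}\bigl(\Phi_k(t)+\tau_k\bigr).
\end{equation}
In the time variable $\Phi_k(t)$, line $k$ is rigid, and we understand solutions and their traces in this variable as in \cite[\S2.2]{BFLP}. Thus $f_k=\frac12(v_k+i_k/K_k)$ is a function of $\Phi_k(t)-\tau_kx$, and $g_k=\frac12(v_k-i_k/K_k)$ is a function of $\Phi_k(t)+\tau_kx$. Put $z_k(t)=(f_k(t,1),g_k(t,0))\in E_k=\xR^2$, so that $z_k(\alpha_k(t))=(f_k(t,0),g_k(t,1))$. Identify $E$ with $\xR^{2N}$ by listing the $N$ first coordinates before the $N$ second ones. Then \eqref{bc} is equivalent to \eqref{wave} with $R(t)=R_{\bA(t)}$, where
\[
R_{\bA}=(Id+\bA\bK)^{-1}(\bA\bK-Id)\,\mathbf P,\qquad \mathbf P=\begin{pmatrix}0&Id\\ Id&0\end{pmatrix}.
\]
The map $\bA\mapsto R_\bA$ is a homeomorphism onto its range, and it is bounded on admissible matrices by Assumption~\ref{ass}. Moreover, $\|z\|_{p,t}$ is equivalent to the $L^p(0,1)$ norm of $(v(t,\cdot),i(t,\cdot))$, uniformly in $t$ and in the $c_k$.

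\emph{Difference-delay equations.} Consider
\begin{equation}\label{dd}
y(t)=\sum_{k=1}^ND_k(t)\,y\bigl(t-\eta_k(t)\bigr),\qquad y(t)\in\xR^d,
\end{equation}
where $\eta_k$ is close in $W^{1,\infty}(\xR)$ to a constant $\tau_k>0$. The functions $z_k(t)=y(t-\eta_k(t))$ solve \eqref{wave}, where $\alpha_k$ is the inverse of $t\mapsto t-\eta_k(t)$ and $(R(t)\xi)_k=\sum_lD_l(t)\xi_l$ for all $k$. Conversely, if $z$ is issued from $s$, then $y=\sum_lD_lz_l$ solves \eqref{dd} for $t\ge\max_k\alpha_k(s)$. The two systems therefore satisfy the same exponential estimates, up to constant factors.

\subsection{Exponential stability and dissipativity: definitions}
From now on the data are positive numbers $\tau_1,\dots,\tau_N$ and a uniformly bounded family $\cR=(\cR(t))_{t\ge0}$ of nonempty sets of matrices acting on $E$. For a network, $\cR(t)=\{R_\bA:\bA\in\cA(t)\}$. We set
\[
\tau_*=\min_k\tau_k,\quad \tau^*=\max_k\tau_k,\quad \Sigma=\tau_1\xN+\dots+\tau_N\xN,\quad
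\cR^\eps(t)=\bigcup_{t'\ge0,\ |t'-t|\le\eps}\cR(t'),
\]
where $0\in\xN$, and we define $\cA^\eps$ likewise. We call $\cR$ \emph{regular} if it is constant, or if it is compact-valued and uniformly continuous for the Hausdorff distance. This covers arbitrary switching, as well as any prescribed uniformly continuous coupling. Constant families count as periodic.

\begin{definition}
System \eqref{wave} has \emph{$L^p$ rate $\gamma$} if there is $C$ such that
\begin{equation}\label{rate}
\|z\|_{p,t}\le Ce^{\gamma(t-s)}\|z\|_{p,s}
\end{equation}
for all $t\ge s\ge0$ and all solutions issued from $s$. It is \emph{$L^p$ exponentially stable} if it has a negative $L^p$ rate. It is an \emph{$\eps$-perturbation} of the data if $R(t)\in\cR^\eps(t)$ for all $t\geq0$ and the functions $\alpha_k(t)-t-\tau_k$ are bounded by $\eps$ and $\eps$-Lipschitz.
\end{definition}
For continuous solutions, $L^\infty$ exponential stability contains the $C^0$ stability of \cite{BFLP}.

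\begin{definition}
A \emph{rough weight} is a family of norms $W_k(t,\cdot)$ on $E_k$, for $1\le k\le N$ and $t\ge0$, such that $b^{-1}|\zeta|\le W_k(t,\zeta)\le b|\zeta|$ for some constant $b$. It is a \emph{weight} if, for $b$ large enough, it also satisfies $W_k(t,\zeta)\le e^{b|t-t'|}W_k(t',\zeta)$. We say that $W$ satisfies $\mathrm D_p(\cR,\gamma)$ if
\begin{equation}\label{diss}
\Bigl\|\bigl(e^{-\gamma\tau_k}W_k(t+\tau_k,(R\xi)_k)\bigr)_k\Bigr\|_p\le\Bigl\|\bigl(W_k(t,\xi_k)\bigr)_k\Bigr\|_p
\quad\text{for all }t\ge0,\ R\in\cR(t),\ \xi\in E.
\end{equation}
Let $\gamma_p\in[-\infty,+\infty)$ be the infimum of those $\gamma$ for which some weight satisfies $\mathrm D_p(\cR,\gamma)$. The data are \emph{$p$-dissipative} if $\gamma_p<0$.
\end{definition}

Inequality \eqref{diss} compares the waves that leave the nodes with those that reach them at the same instant. It involves neither products of couplings nor cross terms between different lines.

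\section{Results}\label{sec:res}

\subsection{Known sufficient conditions}
\begin{theorem}[{\cite[\S3.2]{BFLP}}]\label{th:known}
Let the lines be rigid, and let $\bA(\cdot)$ be measurable and bounded with $\bA(t)+\bA(t)^*\ge a\,Id$ for some $a>0$. Then \eqref{tel}--\eqref{bc} is $L^p$ exponentially stable for all $p\in[1,\infty]$.

The same holds for \eqref{dd} with distinct constant delays, provided that $\sum_kD_k(t)$ has spectral norm at most $\nu<1$ and that there is a partition $(\mathcal I_k)_k$ of $\{1,\dots,d\}$ such that the columns of $D_k(t)$ with index outside $\mathcal I_k$ vanish.
\end{theorem}

It is remarked in \cite{BFLP}, following \cite[Lemma 3.2]{CN}, that it is enough for networks to have
\begin{equation}\label{scaled}
\sup_{\bA}\|D\,R_\bA\,D^{-1}\|_{\ell^p\to\ell^p}<1\quad\text{for some positive diagonal matrix }D
\end{equation}
and some $p$, the supremum being over all admissible values of the coupling. It is also known that, for rigid lines, $L^p$ exponential stability does not depend on $p$ \cite{CMS,BFLP}.

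\subsection{A necessary and sufficient condition}
Our basic result identifies $\gamma_p$ with the worst growth rate under small perturbations.

\begin{theorem}\label{th:rate}
Let $1\le p\le\infty$.
\begin{itemize}
\item[(i)] For each $\gamma>\gamma_p$ there are $\eps,C>0$ such that all $\eps$-perturbations satisfy \eqref{rate}. If $\alpha_k(t)=t+\tau_k$ and $R(t)\in\cR(t)$, then \eqref{wave} has $L^q$ rate $\gamma$ for every $q\in[1,\infty]$.
\item[(ii)] For all $r\in\xN$ and $\eps>0$, there are $c_k\in C^\infty(\xR)$ with $\|c_k-1\|_{C^r}\le\eps$, and a measurable $R$ with $R(t)\in\cR^\eps(t)$, such that \eqref{wave}--\eqref{clock} has no $L^p$ rate smaller than $\gamma_p$.

If $\cR$ is regular, one can take $R(t)\in\cR(t)$. If it is regular and periodic, one can arrange in addition that a solution issued from $0$ satisfies $\limsup_{t\to\infty}t^{-1}\log\|z\|_{p,t}\ge\gamma_p$.
\end{itemize}
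\end{theorem}

For networks, this gives the main theorem of the paper.

\begin{theorem}\label{th:main}
Under Assumption~\ref{ass}, the following are equivalent for each $p\in[1,\infty]$.
\begin{itemize}
\item[(a)] The network is $p$-dissipative.
\item[(b)] There is $\eps>0$ such that \eqref{tel}--\eqref{bc} is $L^p$ exponentially stable, with common constants, for all measurable $c_k$ with $|c_k-1|\le\eps$ and all measurable $\bA$ with $\bA(t)\in\cA^\eps(t)$.
\item[(c)] There are $r\in\xN$ and $\eps>0$ such that \eqref{tel}--\eqref{bc} is $L^p$ exponentially stable for each choice of smooth $c_k$ with $\|c_k-1\|_{C^r}\le\eps$ and of measurable $\bA$ with $\bA(t)\in\cA^\eps(t)$.
\end{itemize}
If $\cR$ is regular, $\cA^\eps$ may be replaced by $\cA$ in (b) and (c). If (a) holds for one $p$, then the network with rigid lines and any measurable $\bA(t)\in\cA(t)$ is $L^q$ exponentially stable for all $q\in[1,\infty]$.
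\end{theorem}
\begin{proof}
By \eqref{clock}, $\alpha_k(t)-t-\tau_k$ tends to $0$ in $W^{1,\infty}$ as $c_k\to1$ in $L^\infty$. Hence Theorem~\ref{th:rate}(i) gives (a)$\Rightarrow$(b) and the last assertion. Clearly (b)$\Rightarrow$(c), and Theorem~\ref{th:rate}(ii) gives (c)$\Rightarrow$(a).
\end{proof}

The search for weights can be narrowed down considerably.

\begin{proposition}\label{pr:form}
Let $\gamma>\gamma_p$. Some weight satisfying $\mathrm D_p(\cR,\gamma)$ has all the periods of $\cR$; in particular it is constant if $\cR$ is. One may further require either of the following.
\begin{itemize}
\item[(i)] For a loop-free network, $W_k(t,\zeta)=\|(d_k(t)\zeta_1,\,d_{N+k}(t)\zeta_2)\|_p$ with positive scalars $d_j(t)$.
\item[(ii)] If $p=2$ and $\cR(t)=\{R(t)\}$ with $R$ uniformly continuous, each $W_k(t,\cdot)^2$ is a quadratic form.
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor}
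For a loop-free network whose set $\cA$ does not depend on $t$, the properties in Theorem~\ref{th:main} are equivalent to \eqref{scaled}.
\end{corollary}

If $\cA$ is finite, \eqref{scaled} is a linear program when $p=1$ or $\infty$, and a semidefinite program when $p=2$. For difference-delay equations we obtain the following criterion.

\begin{theorem}\label{th:dd}
Let $\mathbf D(t)=(D_1(t)\ \cdots\ D_N(t))\in\xR^{d\times Nd}$ be bounded and uniformly continuous. The following are equivalent.
\begin{itemize}
\item[(a)] There are bounded Lipschitz maps $P_k$, with positive semidefinite values, such that
\[
\diag\bigl(P_1(t),\dots,P_N(t)\bigr)-\mathbf D(t)^*\Bigl(\sum_kP_k(t+\tau_k)\Bigr)\mathbf D(t)\ge Id,\qquad t\ge0 .
\]
\item[(b)] For some $\eps>0$, \eqref{dd} is $L^2$ exponentially stable whenever $\|\eta_k-\tau_k\|_{W^{1,\infty}}\le\eps$.
\item[(c)] For some $r\ge1$ and $\eps>0$, it is so whenever the $\eta_k$ are smooth and $\|\eta_k-\tau_k\|_{C^r}\le\eps$.
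\end{itemize}
The $P_k$ can be chosen periodic, or constant, if $\mathbf D$ is. Even if $\mathbf D$ is only bounded and measurable, (a) implies (b), as well as $L^q$ exponential stability for all $q$ when $\eta_k\equiv\tau_k$.
\end{theorem}
\begin{proof}
Up to multiplying the $P_k$ by a constant, (a) says that $W_k(t,\zeta)=\langle P_k(t)\zeta,\zeta\rangle^{1/2}$ is a weight satisfying $\mathrm D_2(\cR,\gamma)$ for some $\gamma<0$. Apply Theorem~\ref{th:rate} and Proposition~\ref{pr:form}(ii), noting that the delays $\eta_k(t)=t-\alpha_k^{-1}(t)$ given by \eqref{clock} tend to $\tau_k$ in $C^r$ when $c_k\to1$ in $C^r$.
\end{proof}

\begin{remark}[Theorem~\ref{th:known} is a special case]
Let $\cA$ be a bounded set of matrices with $\bA+\bA^*\ge a\,Id$. Assumption~\ref{ass} holds because $\langle\bK\xi,(Id+\bA\bK)\xi\rangle\ge\langle\bK\xi,\xi\rangle$. The vectors $\mathbf V=\mathbf P\xi+R_\bA\xi$ and $\mathbf I=\bK(\mathbf P\xi-R_\bA\xi)$ satisfy $\mathbf V=\bA\mathbf I$, whence
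\[
\langle\bK\xi,\xi\rangle-\langle\bK R_\bA\xi,R_\bA\xi\rangle=\langle\mathbf V,\mathbf I\rangle\ge\tfrac a2|\mathbf I|^2,\qquad 2\mathbf P\xi=(\bA+\bK^{-1})\mathbf I .
\]
So the weight $W_k(t,\zeta)=\sqrt{K_k}\,|\zeta|$ shows that $\gamma_2<0$. In the second part of Theorem~\ref{th:known}, let $\Pi_k$ be the projection onto the coordinates in $\mathcal I_k$. Then Theorem~\ref{th:dd}(a) holds with $P_k$ a large multiple of $\Pi_k+\delta\,Id$, where $\delta>0$ and $(1+N\delta)\nu^2<1$.
\end{remark}

\begin{remark}[On the Hale--Silkowski criterion]
Take $E_k=\xR$ and a single constant matrix $R$. Then $\gamma_p<0$ means that $\rho_p(R):=\inf_D\|DRD^{-1}\|_{\ell^p\to\ell^p}<1$, which is the condition of \cite{CBN,CN}. Stability for all constant delays is equivalent to $\rho_0(R)<1$, where $\rho_0(R)$ is the largest spectral radius of the matrices $\diag(e^{i\theta_k})R$ with $\theta_k\in\xR$. For $N\ge6$ there are matrices with $\rho_0(R)<1<\rho_2(R)$ \cite{CBN}. By Theorem~\ref{th:rate}, these systems have solutions that grow exponentially in $L^2$ after arbitrarily small smooth variations of the delays.
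\end{remark}

\begin{example}[Active nodes]
Take one line with $K_1=\tau_1=1$ and $\bA(t)=\tanh\bigl(\frac12(a+m\cos t)\bigr)Id$, where $m>a>0$. Then $R(t)=-e^{-a-m\cos t}\,\mathbf P$. Both nodes supply energy during part of each period, and \eqref{scaled} fails for every $p$. Yet the weight $W_1(t,\zeta)=\exp\bigl(m\sin(t-\frac12)/(2\sin\frac12)\bigr)|\zeta|$ gives $\gamma_p\le-a$, however large $m$ is.
\end{example}

\begin{example}[Dependence on $p$]
Join two nodes by two lines with $K_k=\tau_k=1$. At each node use the positive definite matrix $(Id+\nu H)(Id-\nu H)^{-1}$, where $0<\nu<1$ and $H=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. Each node acts on waves by $\nu H$, and
\[
\gamma_p=\log\nu+\bigl|\tfrac12-\tfrac1p\bigr|\log2 .
\]
The upper bound follows by interpolating the norm of $H$. For the lower bound, take constant diagonal weights and test \eqref{diss} at each node, on $(1,\pm1)$ if $p\ge2$ and on $(1,0),(0,1)$ if $p\le2$; then take the $\ell^p$ norm of the four inequalities. Thus, for $\nu>1/\sqrt2$, the $L^\infty$ stability given by Theorem~\ref{th:known} is not robust, although the $L^2$ stability is.
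\end{example}

\subsection{No effective criterion for rigid lines}
For rigid lines, $p$-dissipativity is sufficient but not necessary for stability. No algorithmically checkable condition can close this gap, already in the limiting case $a=0$ of Theorem~\ref{th:known}.

\begin{theorem}\label{th:undec}
Consider loop-free networks with two nodes and rigid lines, where $K_k=1$ and $\tau_k\in\{1,\sqrt2\}$, and where $\cA$ is a finite set of rational matrices satisfying $\bA+\bA^*\ge0$. No algorithm decides whether such a network is $L^\infty$ exponentially stable for every measurable $\bA:[0,\infty)\to\cA$.
\end{theorem}

To summarize, robust stability of these networks in $L^1$, $L^2$ or $L^\infty$ is a finite convex feasibility problem by Corollary~\ref{cor}, whereas their stability with frozen speeds is undecidable.

\section{Proofs}\label{sec:proofs}
We use the Markov--Kakutani theorem: commuting continuous affine maps of a nonempty compact convex subset of a locally convex space into itself have a common fixed point. We also use its classical consequence that the space of all bounded functions on an abelian group carries a translation-invariant mean.

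\subsection{A technical lemma}
The next lemma says that, on a well chosen signal, tiny changes of time can imitate any permutation of the values.

\begin{lemma}\label{le:shuffle}
Let $\Omega$ be a finite set, $J$ a bounded open interval, $r\in\xN$ and $\kappa,\rho>0$. There is a step function $w:J\to\Omega$, whose level sets all have measure $|J|/|\Omega|$, with the following property. For each permutation $\pi$ of $\Omega$, there is a diffeomorphism $h_\pi$ of $J$ such that
\[
h_\pi-\id\in C_c^\infty(J),\qquad\|h_\pi-\id\|_{C^r}\le\kappa,\qquad\bigl|\{w\circ h_\pi\ne\pi\circ w\}\bigr|\le\rho|J| .
\]
\end{lemma}
\begin{proof}
Fix $\Omega$ and let $m=|\Omega|!$. Call $\rho$ \emph{attainable} if the statement holds with this $\rho$ for all $J,r,\kappa$. Taking $h_\pi=\id$ shows that $1$ is attainable. It is therefore enough to prove that, if $\rho$ is attainable, so is every $\rho'>(1-1/m)\rho$.

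By an affine change of variable we may assume that $J=(0,1)$. List the permutations of $\Omega$ as $\mu_j$, $j\in\xZ/m\xZ$. Let $\chi\in C_c^\infty(J)$ equal $1$ on $[\beta,1-\beta]$, where $\beta>0$ is small. Cut $J$ into $n$ cells of length $\ell=1/n$, where $n$ is a large multiple of $m$. Let $w^0$ and $h^0_\pi$ be given on $(0,\ell)$ by the attainability of $\rho$, with $\|h^0_\pi-\id\|_{C^r}\le\kappa'$. We may take $h^0_{\id}=\id$. Define
\[
w(j\ell+\theta)=\mu_j\,w^0(\theta),\qquad 0\le j<n,\quad0<\theta<\ell .
\]
The level sets of $w$ have equal measure.

Given $\pi$, choose $a\in\{0,\dots,m-1\}$ with $\mu_a=\pi\mu_0$, and put $\lambda_j=\mu_{j+a}^{-1}\pi\mu_j$. Define
\[
H(j\ell+\theta)=j\ell+h^0_{\lambda_j}(\theta),\qquad h_\pi=(\id+a\ell\chi)\circ H ,
\]
where $H$ fixes the endpoints of the cells. For $n$ large these are smooth diffeomorphisms of $J$, equal to the identity near its endpoints. On a cell contained in $[\beta,1-\beta]$,
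\[
w\bigl(h_\pi(j\ell+\theta)\bigr)=\mu_{j+a}\,w^0\bigl(h^0_{\lambda_j}(\theta)\bigr).
\]
Outside a set of $\theta$ of measure at most $\rho\ell$, this equals $\mu_{j+a}\lambda_jw^0(\theta)=\pi w(j\ell+\theta)$. When $m$ divides $j$ there is no exceptional set, since then $\lambda_j=\id$. Hence
\[
\bigl|\{w\circ h_\pi\ne\pi\circ w\}\bigr|\le(1-1/m)\rho+2\beta+2\ell .
\]
Choose $\beta$ and then $n$ so that this is less than $\rho'$ and $m\ell\|\chi\|_{C^r}\le\kappa/2$. Since $h_\pi-\id=(H-\id)+a\ell\,\chi\circ H$, we can finally choose $\kappa'$ so small that $\|h_\pi-\id\|_{C^r}\le\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}(i) \textit{via} a Lyapunov functional}
Take $\gamma'<\gamma$ and a weight satisfying $\mathrm D_p(\cR,\gamma')$. For a solution of an $\eps$-perturbation, put $\phi_k(t)=e^{-\gamma t}W_k(t,z_k(t))$. We have $R(t)\in\cR(t')$ for some $t'$ with $|t'-t|\le\eps$, and then $|\alpha_k(t)-t'-\tau_k|\le2\eps$. Using \eqref{diss} at time $t'$, we get
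\[
\bigl\|(\phi_k(\alpha_k(t)))_k\bigr\|_p\le\lambda\,\bigl\|(\phi_k(t))_k\bigr\|_p,\qquad\lambda=e^{(3b+|\gamma|)\eps-(\gamma-\gamma')\tau_*} .
\]
Choose $\eps$ so small that $\lambda(1+\eps)\le1$. If $p<\infty$, the functional $\mathcal E(t)=\sum_k\int_t^{\alpha_k(t)}\phi_k^p$ satisfies
\[
\mathcal E(t)-\mathcal E(s)=\int_s^t\sum_k\bigl(\alpha_k'\,(\phi_k\circ\alpha_k)^p-\phi_k^p\bigr)\le0 .
\]
As $\mathcal E(t)^{1/p}$ is uniformly equivalent to $e^{-\gamma t}\|z\|_{p,t}$, this is \eqref{rate}. If $p=\infty$, the method of steps shows that $\max_k\phi_k$ never exceeds its essential bound on the initial data, with the same conclusion.

For the second assertion we count paths, as in \cite{CMS,BFLP}. Let $\alpha_k(t)=t+\tau_k$, and let $u_k=z_k\mathbf 1_{[s,s+\tau_k)}$ be the initial data. By superposition,
\[
z(t)=\sum_{\sigma\in\Sigma,\ \sigma\le t-s}M(t,t-\sigma)\,u(t-\sigma),
\]
where $Y=M(\cdot,t_0)\xi$ is defined on $t_0+\Sigma$ by $Y(t_0)=\xi$ and $Y_k(t'+\tau_k)=(R(t')Y(t'))_k$, all other components being zero. Put $\psi_k(t')=e^{-\gamma't'}W_k(t',Y_k(t'))$. Then $\|(\psi_k(t'+\tau_k))_k\|_p\le\|(\psi_k(t'))_k\|_p$. Summing the $p$th powers over the points $t'<t$ of $t_0+\Sigma$, or using induction if $p=\infty$, gives $\|\psi(t)\|_p\le\|\psi(t_0)\|_p$. Thus $M(t,t-\sigma)=O(e^{\gamma'\sigma})$. Only those $\sigma$ with $|\sigma-(t-s)|\le\tau^*$ contribute to $\|z\|_{q,t}$, and there are $O((1+t-s)^N)$ of them. Since $\gamma'<\gamma$, the system has $L^q$ rate $\gamma$. \qed

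\subsection{Regularization of weights}
\begin{lemma}\label{le:reg}
(a) Let a rough weight $W$ satisfy $\mathrm D_p(\cR,\gamma')$, and let $\gamma>\gamma'$. If $W$ is a weight, or if $\cR$ is regular, then $W$ satisfies $\mathrm D_p(\cR^\delta,\gamma)$ for some $\delta>0$.

(b) If a rough weight satisfies $\mathrm D_p(\cR^\delta,\gamma)$ with $\delta>0$, then some weight having all the periods of $\cR$ satisfies $\mathrm D_p(\cR,\gamma)$. If $p=2$ and the former consists of square roots of quadratic forms, so does the latter.
\end{lemma}
\begin{proof}
(a) Replacing $\gamma'$ by $\gamma$ multiplies the left side of \eqref{diss} by at most $e^{-(\gamma-\gamma')\tau_*}<1$. If $W$ is a weight, replacing $\cR$ by $\cR^\delta$ costs a factor $e^{2b\delta}$. If $\cR$ is regular, each element of $\cR^\delta(t)$ is within $o(1)$ of $\cR(t)$ as $\delta\to0$, uniformly in $t$, which costs $o(1)$ times the right side.

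(b) We first make \eqref{diss} linear. If $p<\infty$, put $q=p$ and $U_k=W_k^p$. If $p=\infty$, put $q=1$ and let $U_k(t,\cdot)$ be the dual norm of $W_k(t,\cdot)$. In terms of the blocks $R_{kl}$ of $R$, inequality \eqref{diss} then reads
\[
\sum_lU_l(t,R_{kl}^*\zeta)\le e^{\gamma\tau_k}U_k(t+\tau_k,\zeta),\qquad\zeta\in E_k,\quad1\le k\le N .
\]
In both cases $\mathrm D_p(\cR^\delta,\gamma)$ is a system of linear inequalities, each involving finitely many values of $U$. Consider its solutions that are convex and absolutely $q$-homogeneous in $\zeta$ (quadratic, for the last assertion) and lie between $b^{-q}|\zeta|^q$ and $b^q|\zeta|^q$. They form a nonempty convex set, which is compact for pointwise convergence. If $T>0$ is a period of $\cR$, then $\cR^\delta(t)\subset\cR^\delta(t+T)$, so translation by $T$ maps this set into itself. By the Markov--Kakutani theorem, we may assume that $U$ has all the periods of $\cR$.

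We now mollify $U$, which need not be measurable in $t$. For a bounded $f:\xR\to\xR$ with bounded support, let $\mathfrak m(f)$ be the value on $\sum_{j\in\xZ}f(\cdot+j)$ of a fixed invariant mean on $\xR/\xZ$. The functional $\mathfrak m$ is linear, positive and translation-invariant. On continuous functions it is the integral, by uniqueness of Haar measure. Take $\varphi\in C_c^\infty(0,\delta)$, nonnegative with integral $1$, and set
\[
\overline U_k(t,\zeta)=\mathfrak m\bigl(\varphi(\cdot)\,U_k(t+\cdot,\zeta)\bigr)=\mathfrak m\bigl(\varphi(\cdot-t)\,U_k(\cdot,\zeta)\bigr).
\]
The first expression shows that $\overline U$ keeps the bounds and periods of $U$ and its properties in $\zeta$. It also shows that $\overline U$ satisfies the inequalities for $\cR$, because $\cR(t)\subset\cR^\delta(t+\theta)$ for $0\le\theta\le\delta$. The second expression gives
$|\overline U_k(t,\zeta)-\overline U_k(t',\zeta)|\le b^q|\zeta|^q\|\varphi'\|_{L^1}|t-t'|$.
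Hence $\overline U_k(t,\zeta)\le e^{C|t-t'|}\overline U_k(t',\zeta)$, an inequality that passes to $p$th roots and to dual norms.
\end{proof}

\subsection{Construction of weights by duality}
Let $\cQ=(\cQ(t))_{t\ge0}$ be a family of nonempty sets of matrices. A \emph{diagram} over $\cQ$ consists of:
\begin{itemize}
\item a finite set $\Omega$ of \emph{gates}, each gate $\omega$ having a date $t_\omega\ge0$ and a matrix $R_\omega\in\cQ(t_\omega)$;
\item for each $k$, an injective map $\pi_k$ from a subset of $\Omega$ into $\Omega$, such that $t_{\pi_k\omega}=t_\omega-\tau_k$.
\end{itemize}
In words, output $k$ of the gate $\pi_k\omega$ is wired to input $k$ of the gate $\omega$. The \emph{response} to a \emph{source} $u:\Omega\to E$ is the map $Z:\Omega\to E$ defined, by induction on dates, by
\begin{equation}\label{resp}
Z_k(\omega)=u_k(\omega)+\bigl(R_{\pi_k\omega}Z(\pi_k\omega)\bigr)_k ,
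\end{equation}
the last term being omitted when $\pi_k\omega$ is undefined. We write $\|Z\|_p$ for the $\ell^p$ norm of $(|Z_k(\omega)|)_{k,\omega}$. We let $Z^t$ equal $Z$ on the gates of date $t$ and $0$ on the others. The same notation applies to $u$.

\begin{lemma}\label{le:dual}
If there is $G$ such that $\|Z\|_p\le G\|u\|_p$ for all diagrams over $\cQ$ and all sources, then some rough weight satisfies $\mathrm D_p(\cQ,0)$.
\end{lemma}
\begin{proof}
\emph{The case $p<\infty$.} Let $\mathcal B$ be the set of all families of numbers $U_k(t,\zeta)$, for $t\ge0$ and $\zeta\in E_k$, such that $0\le U_k(t,\zeta)\le G^p|\zeta|^p$. It is convex, and compact in the product topology. For a triple $\omega=(t,R,\xi)$ with $R\in\cQ(t)$ and $\xi\in E$, set
\[
\Lambda_\omega(U)=\sum_k\Bigl(U_k(t,\xi_k)-U_k\bigl(t+\tau_k,(R\xi)_k\bigr)-|\xi_k|^p\Bigr).
\]
We claim that some $U\in\mathcal B$ satisfies $\Lambda_\omega(U)\ge0$ for all $\omega$.

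If not, then by compactness finitely many of these inequalities are already incompatible. The image of $\mathcal B$ under the corresponding affine maps is a compact convex set which misses the closed positive orthant. By strict separation, a combination of these $\Lambda_\omega$ with nonnegative coefficients has a negative maximum on $\mathcal B$. We may take the coefficients rational, and then integral. Repeating triples accordingly, we obtain a finite family $(t_\omega,R_\omega,\xi^\omega)_{\omega\in\Omega}$ with
\begin{equation}\label{cert}
\sum_{\omega\in\Omega}\Lambda_\omega(U)<0\qquad\text{for all }U\in\mathcal B .
\end{equation}
For each $(k,t,\zeta)$, let
\[
I_{k,t,\zeta}=\{\omega:t_\omega=t,\ \xi^\omega_k=\zeta\},\qquad O_{k,t,\zeta}=\{\omega:t_\omega+\tau_k=t,\ (R_\omega\xi^\omega)_k=\zeta\}.
\]
Let $\pi_k$ map as many elements of $I_{k,t,\zeta}$ as possible injectively into $O_{k,t,\zeta}$. This defines a diagram. Put $u_k(\omega)=\xi_k^\omega$ if $\pi_k\omega$ is undefined, and $u_k(\omega)=0$ otherwise. The response is $Z(\omega)=\xi^\omega$, and
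\[
\|u\|_p^p=\sum_{k,t,\zeta}\bigl(|I_{k,t,\zeta}|-|O_{k,t,\zeta}|\bigr)_+|\zeta|^p .
\]
Choose $U_k(t,\zeta)=G^p|\zeta|^p$ if $|I_{k,t,\zeta}|>|O_{k,t,\zeta}|$, and $U_k(t,\zeta)=0$ otherwise. The sum in \eqref{cert} is then $G^p\|u\|_p^p-\|Z\|_p^p\ge0$. This contradiction proves the claim.

The solutions $U$ form a compact convex set. It is preserved by the commuting maps $U\mapsto|\lambda|^{-p}U(\cdot,\lambda\,\cdot)$, $\lambda\ne0$. By the Markov--Kakutani theorem, some solution is absolutely $p$-homogeneous. Testing on vectors $\xi$ with one nonzero block gives $U_k(t,\zeta)\ge|\zeta|^p$.

Let $\check U_k(t,\cdot)$ be the convex envelope of $U_k(t,\cdot)$. It is absolutely $p$-homogeneous and lies between $|\zeta|^p$ and $G^p|\zeta|^p$, so $W_k=\check U_k^{1/p}$ is a norm. The function $\xi\mapsto\sum_k\check U_k(t+\tau_k,(R\xi)_k)$ is a convex minorant of $\sum_kU_k(t,\xi_k)$. The convex envelope of the latter is $\sum_k\check U_k(t,\xi_k)$, as one sees by taking products of convex combinations in the separate variables. This gives $\mathrm D_p(\cQ,0)$.

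\emph{The case $p=\infty$.} Define symmetric sets $B_k(t)\subset E_k$ by induction on $\lfloor t/\tau_*\rfloor$:
\[
B_k(t)=\{|\zeta|\le1\}\cup\Bigl\{(R\xi)_k:\ R\in\cQ(t-\tau_k),\ \xi\in\prod_lB_l(t-\tau_k)\Bigr\},
\]
the second set being empty if $t<\tau_k$. Given $R\in\cQ(t)$ and $\xi\in\prod_kB_k(t)$, there is a diagram with a source of norm at most $1$ and a gate $\omega$, outside the ranges of all $\pi_k$, such that $(t_\omega,R_\omega,Z(\omega))=(t,R,\xi)$. Indeed, for each $k$ with $|\xi_k|>1$, induction provides a diagram that produces $\xi_k$ at a free output. Take their disjoint union, wire these outputs to a new gate, and supply the other components of $\xi$ as a source. Hence $B_k(t)$ lies in the ball of radius $G$. The norms whose unit balls are the closed convex hulls of the $B_k(t)$ form a rough weight, and they satisfy $\mathrm D_\infty(\cQ,0)$ by construction.
\end{proof}

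\begin{lemma}\label{le:gain}
Let $\cQ=\cR^\delta$ with $\delta>0$, or let $\cQ=\cR$ if $\cR$ is regular. For all $\beta<\gamma_p$ and $G\ge1$, there are a diagram over $\cQ$, dates $s<t$ and a source $u=u^s$ such that $\|Z^t\|_p>Ge^{\beta(t-s)}\|u\|_p$.
\end{lemma}
\begin{proof}
Suppose not, and take $\gamma\in(\beta,\gamma_p)$. A source $u^s$ only affects dates in $s+\Sigma$, and its response at date $s$ is $u^s$. So for any diagram and any source,
$\|Z^t\|_p\le G\sum_{\sigma\in\Sigma}e^{\beta\sigma}\|u^{t-\sigma}\|_p$.
Put $\widetilde Z(\omega)=e^{-\gamma t_\omega}Z(\omega)$ and $\widetilde u(\omega)=e^{-\gamma t_\omega}u(\omega)$. By Minkowski's inequality,
\[
\|\widetilde Z\|_p\le G\sum_{\sigma\in\Sigma}e^{(\beta-\gamma)\sigma}\|\widetilde u\|_p\le G\prod_k\bigl(1-e^{(\beta-\gamma)\tau_k}\bigr)^{-1}\|\widetilde u\|_p .
\]
Now $\widetilde Z$ is the response to $\widetilde u$ when each $R_\omega$ is replaced by $\diag(e^{-\gamma\tau_k})R_\omega$. Lemma~\ref{le:dual}, applied to $\diag(e^{-\gamma\tau_k})\cQ$, gives a rough weight satisfying $\mathrm D_p(\cQ,\gamma)$. Then $\gamma_p\le\gamma$ by Lemma~\ref{le:reg}, a contradiction.
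\end{proof}

\subsection{Proof of Theorem~\ref{th:rate}(ii)}
We may assume that $\gamma_p>-\infty$ and $\eps\le\frac12$. Put $(\cQ,\cS)=(\cR,\cR)$ if $\cR$ is regular, and $(\cQ,\cS)=(\cR^{\eps/2},\cR^\eps)$ otherwise. A \emph{selection} is a measurable function whose value at $t$ lies in $\cS(t)$. Selections exist on $[0,\infty)$. Moreover, for each $R\in\cQ(\sigma)$ there is a selection on a right neighborhood of $\sigma$ which tends to $R$ at $\sigma$. If $\cR$ is compact-valued and continuous, both facts follow from the existence of a measurable choice of nearest points \cite[ch.~18]{AB}. In the other cases, piecewise constant functions suffice.

We first reproduce one diagram, acting only on finitely many short time windows.

\begin{lemma}\label{le:real}
Consider a diagram over $\cQ$, dates $s<t$ and a source $u=u^s$ with $\|Z^t\|_p>G\|u\|_p$. Let $F=(s+\Sigma)\cap[s,t+\tau^*]$. There is $\delta>0$ such that the following holds for every nonempty open interval $J\subset(0,\delta)$, every $r'\in\xN$ and every $\kappa>0$.

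There are $\psi_k\in C_c^\infty(F+J)$ with $\|\psi_k\|_{C^{r'}}\le\kappa$, and a selection $\widehat R$ on $F+J$, such that any system \eqref{wave}--\eqref{clock} with $\Phi_k=\id+\psi_k$ and $R=\widehat R$ on $F+J$ has, for each nonnegative $s_0\in[s-\tau_*/4,s]$, a solution issued from $s_0$ with $\|z\|_{p,t}>G\|z\|_{p,s_0}$.
\end{lemma}
\begin{proof}
\emph{Step 1: completing the diagram.} Delete the gates whose date is not in $F\cap[s,t]$; this does not change $Z^t$. Whenever a gate $\omega$ with $t_\omega+\tau_k\le t$ is not in the range of $\pi_k$, add a gate $\omega'$ of date $t_\omega+\tau_k$, with any admissible matrix and zero source, and set $\pi_k\omega'=\omega$. This process ends because $\tau_*>0$. It leaves the response at the old gates unchanged, so $\|Z^t\|_p$ does not decrease.

Extend each $\pi_k$ to a permutation $\bar\pi_k$ of $\Omega$. Then
\begin{equation}\label{layer}
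Z^\sigma_k(\omega)=\bigl(R_{\bar\pi_k\omega}Z^{\sigma-\tau_k}(\bar\pi_k\omega)\bigr)_k\qquad\text{for all }\omega\in\Omega,\ s<\sigma\le t .
\end{equation}
Indeed, if $\bar\pi_k\omega$ has date $\sigma-\tau_k$, it is in the range of $\pi_k$. Then $\pi_k\omega$ is defined, $t_\omega=\sigma$, and \eqref{layer} is \eqref{resp}. Otherwise, either $t_\omega\ne\sigma$ or $\pi_k\omega$ is undefined, and both sides vanish.

\emph{Step 2: choice of the speeds and couplings.} Let $\rho>0$ be a small number, to be fixed in terms of the diagram, the source and $G$. Choose $\delta<\tau_*/8$ smaller than the gaps between points of $F$, and so small that each gate has a selection $\widehat R_\omega$ on $(t_\omega,t_\omega+\delta)$ which stays within $\rho$ of $R_\omega$. Given $J$, Lemma~\ref{le:shuffle} provides $w:J\to\Omega$ and $h_k=h_{\bar\pi_k}$. For $\sigma\in F$ and $\theta\in J$, define
\[
(\id+\psi_k)(\sigma+\theta)=\sigma+h_k^{\lfloor(\sigma-s)/\tau_k\rfloor}(\theta),
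\]
where the exponent denotes iteration. Only finitely many iterates occur, so we can take $h_k$ close enough to the identity that $\|\psi_k\|_{C^{r'}}\le\kappa$ and $h_k'\ge\frac12$. Put $\widehat R(\sigma+\theta)=\widehat R_{w(\theta)}(\sigma+\theta)$ if the gate $w(\theta)$ has date $\sigma$, and use any selection otherwise.

Consider a system as in the statement. For $\sigma\in F\cap[s,t]$ we have $\sigma+\tau_k\in F$ and $\Phi_k(\sigma+h_k(\theta))+\tau_k=\Phi_k(\sigma+\tau_k+\theta)$, that is,
\begin{equation}\label{trans}
\alpha_k\bigl(\sigma+h_k(\theta)\bigr)=\sigma+\tau_k+\theta,\qquad\theta\in J .
\end{equation}

\emph{Step 3: the solution.} Since $c_k\le2$, we have $\alpha_k-\id\ge\tau_*/2$. Hence $s+J\subset(s_0,\alpha_k(s_0))$ and $t+J\subset(t,\alpha_k(t))$ for all $k$. Take as initial data $z(s+\theta)=u(w(\theta))$ for $\theta\in J$, and zero elsewhere. By \eqref{trans} and the method of steps, up to time $t+\delta$ the component $z_k$ vanishes outside $s+J$ and the windows $\sigma+\tau_k+J$, $\sigma\in F\cap[s,t]$. On the latter,
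\begin{equation}\label{real}
z_k(\sigma+\tau_k+\theta)=\Bigl(\widehat R\bigl(\sigma+h_k(\theta)\bigr)\,z\bigl(\sigma+h_k(\theta)\bigr)\Bigr)_k .
\end{equation}
We claim that, for each $\sigma\in F\cap[s,t]$,
\begin{equation}\label{approx}
|z(\sigma+\theta)-Z^\sigma(w(\theta))|\le C\rho\quad\text{for all $\theta\in J$ outside a set of measure at most }C\rho|J|,
\end{equation}
where $C$ depends only on the diagram, the source, the delays and a bound for $\cR$.

This is clear for $\sigma=s$. Let $\sigma>s$, assume the claim for earlier dates, and put $\sigma'=\sigma-\tau_k$. If $\sigma'\notin F$, the $k$th components of both terms in \eqref{approx} vanish. If $\sigma'\in F$, discard those $\theta$ for which $w(h_k(\theta))\ne\bar\pi_kw(\theta)$, and those for which $h_k(\theta)$ is exceptional at date $\sigma'$. They have measure $O(\rho|J|)$, because $h_k'\ge\frac12$. For the remaining $\theta$, put $\omega'=\bar\pi_kw(\theta)$. Then $z(\sigma'+h_k(\theta))=Z^{\sigma'}(\omega')+O(\rho)$. Moreover, either $Z^{\sigma'}(\omega')=0$, or $\omega'$ has date $\sigma'$ and $\widehat R(\sigma'+h_k(\theta))$ is within $\rho$ of $R_{\omega'}$. Comparing \eqref{real} with \eqref{layer} proves the claim.

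The level sets of $w$ have measure $|J|/|\Omega|$. Therefore
\[
\|z\|_{p,s_0}=\bigl(|J|/|\Omega|\bigr)^{1/p}\|u\|_p,\qquad\|z\|_{p,t}\ge\bigl(|J|/|\Omega|\bigr)^{1/p}\bigl(\|Z^t\|_p-o(1)\bigr)
\]
as $\rho\to0$, uniformly in $J$. This includes $p=\infty$, since for small $\rho$ the exceptional set has smaller measure than each level set. It remains to fix $\rho$ small enough.
\end{proof}

We now place a sequence of diagrams in disjoint windows. Let $\beta_n<\gamma_p$ increase to $\gamma_p$. Lemma~\ref{le:gain} gives diagrams and dates $s_n<t_n$ to which Lemma~\ref{le:real} applies with $G=ne^{\beta_n(t_n-s_n)}$. Let $F_n$ and $\delta_n$ be the corresponding sets and numbers. If $\cR$ is regular and $T$-periodic, we first delete the gates earlier than $s_n$ and translate each diagram so that $s_n\in[0,T)$. After extraction, either $s_n\to\infty$, or $s_n\to s_\infty$ with $|s_n-s_\infty|\le\tau_*/8$ for all $n$.

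Extracting further, we can choose open intervals $J_n\subset(0,\delta_n)$ such that the compact sets $F_n+\overline{J_n}$ are pairwise disjoint. This is clear if $s_n\to\infty$. In the other case, we also require that they miss the locally finite set $s_\infty+\Sigma$. Suppose that the sets chosen so far lie at distance $d>0$ from $s_\infty+\Sigma$. Take the next index $n$ with $|s_n-s_\infty|<d/2$, and take $J_n\subset(0,\min(\delta_n,d/2))$ with closure disjoint from the locally finite set $s_\infty+\Sigma-F_n$. Then each point of $F_n+\overline{J_n}$ is at a distance in $(0,d)$ from $s_\infty+\Sigma$, as required.

Apply Lemma~\ref{le:real} on $J_n$ with $r'=r+n$ and $\kappa=2^{-n}\eps$, where $n\ge1$. This gives $\psi_{k,n}$ and $\widehat R_n$. Put
\[
\Phi_k=\id+\sum_n\psi_{k,n},\qquad c_k=\Phi_k' .
\]
The series converges in every $C^j(\xR)$, $\Phi_k(0)=0$, and $\|c_k-1\|_{C^r}\le\eps$. Let $R$ equal $\widehat R_n$ on $F_n+J_n$ and any selection elsewhere. For each retained $n$, the resulting system has a solution with
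$\|z\|_{p,t_n}>ne^{\beta_n(t_n-s_n)}\|z\|_{p,s_n}$.
It therefore has no $L^p$ rate smaller than $\gamma_p$.

In the regular periodic case $s_n$ converges, so all these solutions can be issued from the same time $s_0=\inf_ns_n$. By the Banach--Steinhaus theorem, there is one solution for which $e^{-\beta_n(t_n-s_n)}\|z\|_{p,t_n}$ tends to infinity along a subsequence. Since $\|z\|_{p,t}$ is locally bounded, $t_n\to\infty$ along this subsequence. Hence $\limsup t^{-1}\log\|z\|_{p,t}\ge\gamma_p$. Translating time by a multiple of $T$ larger than $s_0$ gives a solution issued from $0$. \qed

\subsection{Proof of Proposition~\ref{pr:form}}
The first assertion follows from parts (a) and (b) of Lemma~\ref{le:reg}.

For (i), take such a weight $W$ and put $d_k(t)=W_k(t,(1,0))$ and $d_{N+k}(t)=W_k(t,(0,1))$. Suppose that $\xi$ involves only waves arriving at one node. Then $R\xi$ involves only waves leaving this node. As there are no loops, each block of $\xi$ and of $R\xi$ has at most one nonzero coordinate. So \eqref{diss} holds for such $\xi$ with the diagonal weight in place of $W$. Taking the $\ell^p$ norm over the nodes gives it for all $\xi$.

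For (ii), choose $\gamma'\in(\gamma_2,\gamma)$ and write $S(t)=\diag(e^{-\gamma'\tau_k})R(t)$. Multiplying a suitable weight by a large constant, we find a weight $W$ and $\kappa>0$ with
\begin{equation}\label{slack}
|\xi|^2+(1+\kappa)\sum_kW_k\bigl(t+\tau_k,(S(t)\xi)_k\bigr)^2\le\sum_kW_k(t,\xi_k)^2 .
\end{equation}
Put $G^2=(1+1/\kappa)b^2$. We repeat the beginning of the proof of Lemma~\ref{le:dual}, with $\cQ(t)=\{S(t)\}$ and with $\mathcal B$ restricted to families of quadratic forms. It suffices to solve the inequalities $\Lambda_\omega(U)\ge0$ in this smaller set. Indeed, a solution satisfies $U_k(t,\zeta)\geq|\zeta|^2$, so that $U^{1/2}$ is a rough weight satisfying $\mathrm D_2(\cR,\gamma')$, and Lemma~\ref{le:reg} concludes.

If there is no solution, we obtain \eqref{cert} as before. Let $\mathsf g_\omega$ be independent standard Gaussian variables and $\xi(t)=\sum_{t_\omega=t}\mathsf g_\omega\xi^\omega$. Let $X_{k,t}$ and $Y_{k,t}$ be the covariance matrices of $\xi_k(t)$ and of $(S(t-\tau_k)\xi(t-\tau_k))_k$. All but finitely many are zero. Let $\Delta_{k,t}$ be the positive part of $X_{k,t}-Y_{k,t}$. In \eqref{cert}, take for $U_k(t,\cdot)$ the form associated with $G^2$ times the orthogonal projection onto the range of $\Delta_{k,t}$. This gives
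\begin{equation}\label{trace}
G^2\sum_{k,t}\tr\Delta_{k,t}<\sum_{k,t}\tr X_{k,t} .
\end{equation}
Let $\Psi_{k,t}(X)$ be the expectation of $W_k(t,\cdot)^2$ under the centered Gaussian law with covariance $X$. By Jensen's inequality it is nondecreasing in $X$. Since $X_{k,t}\le Y_{k,t}+\Delta_{k,t}$, the triangle inequality yields
\[
\Psi_{k,t}(X_{k,t})\le(1+\kappa)\Psi_{k,t}(Y_{k,t})+G^2\tr\Delta_{k,t} .
\]
Apply \eqref{slack} to $\xi(t)$, take expectations and sum over $t$. We get
\[
\sum_{k,t}\tr X_{k,t}\le\sum_{k,t}\bigl(\Psi_{k,t}(X_{k,t})-(1+\kappa)\Psi_{k,t}(Y_{k,t})\bigr)\le G^2\sum_{k,t}\tr\Delta_{k,t},
\]
which contradicts \eqref{trace}. \qed

\subsection{Proof of Theorem~\ref{th:undec}}
A Wang tile is a unit square with a color on each side. Berger \cite{Berger} proved that no algorithm decides whether translates of finitely many given tiles can fill the square grid with matching colors on adjacent sides. We reduce this problem to ours.

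Given the tiles, introduce for each color $\mathsf c$ a line $(1,\mathsf c)$ of delay $1$ and a line $(2,\mathsf c)$ of delay $\sqrt2$. All lines go from the first node to the second one. Let $e_{1,\mathsf c},e_{2,\mathsf c}$ be the corresponding basis of $\xR^N$. For a tile $\Theta$ with west, south, east and north colors $\mathsf w,\mathsf s,\mathsf e,\mathsf n$, put
\[
a_\Theta=e_{1,\mathsf w}+e_{2,\mathsf s},\qquad Q_\Theta=\tfrac12(e_{1,\mathsf e}+e_{2,\mathsf n})\,a_\Theta^*,\qquad A_\Theta=(Id-Q_\Theta)(Id+Q_\Theta)^{-1}.
\]
The matrix $Q_\Theta$ has norm $1$ and nonnegative eigenvalues. Hence $A_\Theta$ is a well defined rational matrix, and $\langle A_\Theta y,y\rangle=|\xi|^2-|Q_\Theta\xi|^2\ge0$ for $y=(Id+Q_\Theta)\xi$. Let $\cA$ consist of the matrices $\diag(A_\Theta,0)$, so that the second node is a short circuit.

A coupling is then a measurable tile-valued function $\Theta(t)$. The boundary conditions read $f(t,0)=-Q_{\Theta(t)}g(t,0)$ and $g(t,1)=-f(t,1)$. Hence $g_k(t+2\tau_k,0)=(Q_{\Theta(t)}g(t,0))_k$. After a bounded transient, all waves are thus determined by the scalar $y(t)=\frac12\langle a_{\Theta(t)},g(t,0)\rangle$, which satisfies
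\begin{equation}\label{walk}
y(t)=\tfrac12m_1(t)\,y(t-2)+\tfrac12m_2(t)\,y(t-2\sqrt2).
\end{equation}
Here $m_1(t)$ is $1$ if the west color of $\Theta(t)$ is the east color of $\Theta(t-2)$, and $0$ otherwise. Likewise, $m_2(t)$ compares the south color of $\Theta(t)$ with the north color of $\Theta(t-2\sqrt2)$.

Suppose that the plane cannot be tiled. By compactness, some $n\times n$ square cannot be tiled either. Place the tile $\Theta(t-2i-2\sqrt2j)$ at position $(-i,-j)$ for $0\le i,j<n$. Two adjacent tiles must mismatch. So when \eqref{walk} is iterated $2n$ times, at least one of the $4^n$ terms vanishes. For almost all $t\ge s+4\sqrt2n$ this gives
\[
|y(t)|\le(1-4^{-n})\max_{i+j=2n}|y(t-2i-2\sqrt2j)|,
\]
where $i,j\in\xN$. Thus the network is $L^\infty$ exponentially stable for every coupling.

Suppose now that a tiling exists. The points $2i+2\sqrt2j$, for $i,j\in\xN$, are distinct and form a locally finite set. Between each of them and the next one, let $\Theta(t)$ be the tile in position $(i,j)$. Take initial data at time $0$ with $g(t,0)=a_{\Theta(0)}$ on $(0,\delta)$ and all other values zero. Their $L^\infty$ norm does not depend on $\delta$. Given $j$, if $\delta$ is small enough, the pulse meets no mismatch up to time $(2+2\sqrt2)j+\delta$. Consequently
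\[
y(t)=4^{-j}\binom{2j}{j}\ge\frac1{2j+1}\qquad\text{for }0<t-(2+2\sqrt2)j<\delta ,
\]
and the network is not $L^\infty$ exponentially stable for this coupling.

Stability for every coupling is therefore equivalent to the absence of a tiling. \qed

\end{document}
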